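# $Sp(N)$ theory with an antisymmetric tensor: the exact relation between gauge theory and matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact relation between the Dijkgraaf–Vafa matrix model and $\mathcal N=1$ $Sp(N)$ gauge theory with an antisymmetric tensor. The result holds to all orders, for every $N$, every degree $K+1$ of the tree level superpotential, and every breaking pattern. It includes flavors whose mass matrix has a Pfaffian of degree $L<N+2K$ in the tensor. Starting from a closed formula for the confining superpotential, we prove that the matrix model with $Sp(0)$ glueballs computes the gauge theory deformed by an explicit, finite sum of instanton terms. This sum vanishes for $L\le N+K-2$. In particular, without flavors the $Sp(0)$ prescription is exact for all $N\ge2$. The bound is sharp: beyond it the prescription fails, even when the tree level superpotential contains only independent moduli.

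## 1 Introduction

The method of Dijkgraaf and Vafa [1] reduces the holomorphic dynamics of many $\mathcal N=1$ gauge theories to the extremization of a glueball superpotential computed by a matrix model. A demanding test is $Sp(N)$ theory with an antisymmetric tensor, because this theory was solved beforehand by unrelated means [2, 3]. We write $N=2n$, with $Sp(2)=SU(2)$.

Kraus and Shigemori [4] made the comparison for $N=4,6,8$ and found a mismatch at order $N/2+1$, which the Konishi anomaly equations reproduced [5]. Cachazo [6] removed it by mapping the problem to a unitary theory, in which the cut at an unoccupied critical point stays open. This was traced to orientifold flux in [7, 8]. Intriligator, Kraus, Ryzhov, Shigemori and Vafa [8] turned it into a general prescription, the central result of Shigemori's thesis [9]. For the present theory it says that each $Sp(0)$ factor has a glueball field.

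Three questions remained.

First, the agreement with gauge theory rested on examples. Apart from the special cases $N=0,2$, the checks in [6, 8] cover a few orders in the unbroken vacuum of the cubic model with $N\le 8$. To our knowledge no general proof has been given.

Second, the matrix model is believed to describe a supergroup completion of the gauge theory, which can differ from it by residual instantons [10]. In [8, 9] these were seen to cancel unless the superpotential contains dependent operators, and the reason for the cancellations was left open.

Third, the extension to flavors was left open in [6]. The flavor prescription of [11] concerns adjoint matter.

We answer these questions by showing that, vacuum by vacuum,

$$
W_{\rm DV}=W_{\rm gt}+W_{\rm res}. \tag{1.1}
$$

Here $W_{\rm DV}$ is the matrix model superpotential, $W_{\rm gt}$ is the gauge theory superpotential, and each side is evaluated at its own extremum. The term $W_{\rm res}$, given in (4.1), is a sum of residues at infinity. Whether it vanishes is decided by counting powers.

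The main observation is that the $F$-flatness conditions of the $Sp(N)$ theory are equivalent to the factorization of a hyperelliptic curve whose double points are the eigenvalues of the tensor. This also shows, without string theory, why an $Sp(0)$ cut cannot close.

Several ingredients come from earlier work. The confining superpotential with six fundamentals was found for $N\le8$ in [2, 3], and was compared in [3] with the breaking to $SU(2)^n$. Its cubic version, in which the traces of the tensor are removed by flip fields, is known for all $N$ [12]. The sum of $SU(2)^n$ gaugino condensates in the theory without flavors is also known; see [13] and references there. The link between glueball equations and factorization is due to [14, 15, 16], and we rederive the version we need. The comparison of two superpotentials through their scale derivatives follows [15].

Our physical input is the confining description of [2, 3], together with holomorphy and symmetry. It covers up to six fundamentals with arbitrary polynomial couplings. More fundamentals require one further assumption, stated in section 2.4.

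Section 2 solves the gauge theory for all $N$, and section 3 sets up the matrix model. Section 4 states and proves (1.1). Section 5 gives examples of agreement and of disagreement, and section 6 concludes. Two computations are placed in the appendices.

## 2 The gauge theory side

### 2.1 Setup

Let $\Phi=AJ$, where $A$ is a traceful antisymmetric tensor and $J$ is the symplectic form. We add $2N_F$ fundamentals $Q$, and denote the instanton factor by $q=\Lambda^{N+4-N_F}$.

The symbol $\oint$ includes $dz/2\pi i$. When no contour is indicated, it extracts the coefficient of $1/z$ at infinity. The polynomial part of a Laurent series at infinity is $[\ \cdot\ ]_+$.

The eigenvalues of $\Phi$ come in equal pairs. We define

$$
H(z)=\prod_{i=1}^n(z-x_i),\qquad \det(z-\Phi)=H(z)^2,\qquad H(\Phi)=0. \tag{2.1}
$$

The mesons $M_k=Q^TJ\Phi^kQ$ are antisymmetric in flavor. Because $H(\Phi)=0$,

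$$
\sum_{k\ge0}\frac{M_k}{z^{k+1}}=\frac{\mathcal M(z)}{H(z)}, \tag{2.2}
$$

where $\mathcal M$ is a matrix polynomial of degree less than $n$. The coefficients of $H$ and $\mathcal M$ are related to the usual moduli $\mathrm{Tr}\,\Phi,\dots,\mathrm{Tr}\,\Phi^n$ and $M_0,\dots,M_{n-1}$ by a polynomial change of variables with polynomial inverse.

Put $\langle\mu,M\rangle=\frac12\mathrm{tr}\,\mu^TM$, and let $\mu(z)=\sum_k\mu_kz^k$ be an antisymmetric matrix polynomial. The tree level superpotential is

$$
W_{\rm tree}=\tfrac12\mathrm{Tr}\,W(\Phi)+\sum_k\langle\mu_k,M_k\rangle
=\oint\frac{WH'+\langle\mu,\mathcal M\rangle}{H}. \tag{2.3}
$$

We write

$$
W'(z)=g\prod_{j=1}^K(z-a_j),\qquad B(z)\equiv\mathrm{Pf}\,\mu(z)=B_L\prod_{I=1}^L(z-z_I). \tag{2.4}
$$

Without flavors, $B=1$ and $L=0$. Throughout we assume that $K\ge1$, that the points $a_j,z_I$ are all distinct, and that $L<N+2K$.

A classical vacuum is labeled by integers $n_j\ge0$ and $\sigma_I\in\{0,1\}$:

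$$
H_{\rm cl}(z)=\prod_j(z-a_j)^{n_j}\prod_I(z-z_I)^{\sigma_I},\qquad \sum_jn_j+\sum_I\sigma_I=n. \tag{2.5}
$$

The unbroken group is $\prod_jSp(2n_j)$. Each $\sigma_I=1$ signals a quark expectation value.

We will use the following elementary fact twice. Let $F$ be holomorphic near the zeros of $H$, and let $C$ consist of small circles around them. Then

$$
\oint_C\frac{F\,p}{H}=0\ \text{ for all polynomials $p$ of degree}<n
\quad\Longleftrightarrow\quad F\equiv0 \pmod H. \tag{2.6}
$$

The congruence means that $F/H$ is holomorphic near those zeros. Multiple zeros are allowed.

### 2.2 The confining superpotential for all $N$

According to [2, 3], the theory with $N_F=3$ confines, and the moduli above are its low energy fields. Its superpotential has three properties:

1. It is $1/q$ times an $SU(6)$ invariant polynomial in the moduli.
2. This polynomial is cubic in the mesons and has total degree $2(n-1)$ in $\Phi$.
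3. Its gradient vanishes on the classical moduli space.

These papers use a traceless tensor. The trace is a decoupled singlet, and restoring it preserves all three properties.

We now show that *up to the normalization of $q$, the unique superpotential with these properties is*

$$
W_{\rm conf}=-\frac1q\oint\frac{\mathrm{Pf}\,\mathcal M(z)}{H(z)}. \tag{2.7}
$$

Take the $x_i$ distinct and define $M^{(i)}$ by $M_k=\sum_ix_i^kM^{(i)}$, so that $\mathcal M(x_i)=H'(x_i)M^{(i)}$. Classically, $M^{(i)}$ is built from the six doublets of the $i$-th $SU(2)$. The classical moduli space therefore consists of independent two-forms $M^{(i)}$ of rank at most two.

The only $SU(6)$ invariant of three two-forms is their wedge product. The superpotential is thus $\sum c_{ijk}(x)\,M^{(i)}\wedge M^{(j)}\wedge M^{(k)}$, with $c_{ijk}$ symmetric. Evaluate its $M^{(k)}$ derivative at a classical point where only $M^{(i)}$ and $M^{(j)}$ are nonzero, with $i\ne j$ and $M^{(i)}\wedge M^{(j)}\neq0$. Property 3 gives $c_{ijk}=0$. Only the $c_{iii}$ survive, so

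$$
qW_{\rm conf}=\sum_i\gamma_i(x)\,\mathrm{Pf}\,\mathcal M(x_i).
$$

By property 2, each $\gamma_i$ is homogeneous of degree $2(n-1)-3(n-1)=1-n$.

Now choose $\mathcal M(z)$ block diagonal with entries $(z^k,1,1)$, where $0\le k\le n-1$. By property 1, $\sum_i\gamma_ix_i^k$ is a polynomial in the $x_i$. Its degree is $k+1-n$, so it vanishes for $k<n-1$ and is constant for $k=n-1$. This is a Vandermonde system for the $\gamma_i$. Since $\sum_ix_i^k/H'(x_i)=\delta_{k,n-1}$ in this range, its solution is $\gamma_i=\text{const}/H'(x_i)$. This proves uniqueness.

Conversely, (2.7) has properties 1 and 2, as one sees by expanding $1/H$ at infinity. For distinct eigenvalues it reads

$$
W_{\rm conf}=-\sum_i\frac{H'(x_i)^2}{q}\,\mathrm{Pf}\,M^{(i)}. \tag{2.8}
$$

Its gradient vanishes when every $M^{(i)}$ has rank at most two. Property 3 follows everywhere by continuity. In appendix B we expand (2.7) for $Sp(8)$ and recover all fifteen known terms.

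### 2.3 Adding the tree level superpotential

The sum $W_{\rm tree}+W_{\rm conf}$ is exact, even when $W_{\rm tree}$ contains dependent operators such as $\mathrm{Tr}\,\Phi^k$ with $k>n$. This follows from the usual spurion argument [17], with the following charges.

| | $\Phi$ | $M_k$ | coefficients of $W$ | $\mu_k$ | $q$ |
|---|---|---|---|---|---|
| $U(1)_R$ | 0 | 2 | 2 | 0 | 4 |
| $U(1)_Q$ | 0 | 2 | 0 | $-2$ | 6 |

Consider a term that is regular in the fields and in the tree level couplings. Suppose it contains $q^k$, $a$ coefficients of $W$, $c$ factors of $\mu$, and $d$ mesons. The symmetries require

$$
2k+a+d=1,\qquad c=3k+d,\qquad a,c,d\ge0.
$$

Hence $k$ is an integer and $k\le0$. Also $-3k\le d\le1-2k$, so $k\ge-1$. For $k=-1$ we get $a=c=0$, which is $W_{\rm conf}$. For $k=0$ we get the classical terms, linear in the couplings.

Thus no operator in $W_{\rm tree}$ admits an instanton correction that is regular in the couplings.

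### 2.4 Integrating out the mesons

Define $M^\#$ by $d\,\mathrm{Pf}M=\langle M^\#,dM\rangle$. For $6\times6$ antisymmetric matrices,

$$
(M^\#)^\#=(\mathrm{Pf}M)\,M,\qquad \mathrm{Pf}\,M^\#=(\mathrm{Pf}M)^2,\qquad\langle M^\#,M\rangle=3\,\mathrm{Pf}M. \tag{2.9}
$$

These hold on block diagonal matrices, where $(a,b,c)^\#=(bc,ca,ab)$, and hence in general by covariance. They are polynomial identities, so we may use them modulo $H$.

By (2.6), the meson equation of motion is $\mathcal M^\#\equiv q\mu$ mod $H$. Let $r(z)$ be the remainder of $\mathrm{Pf}\,\mathcal M/q$ on division by $H$. Then (2.9) gives

$$
r^2\equiv qB,\qquad r\mathcal M\equiv q\mu^\#\pmod H. \tag{2.10}
$$

At a common zero of $H$ and $B$ we would have $r=0$, then $\mu^\#=0$, and then $B'=\langle\mu^\#,\mu'\rangle=0$. This is impossible because the zeros of $B$ are simple. So $r$ is invertible modulo $H$, and $\mathcal M\equiv q\mu^\#/r$.

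Conversely, if $r$ is invertible and $r^2\equiv qB$, then (2.9) shows that this $\mathcal M$ solves the meson equation and has $\mathrm{Pf}\,\mathcal M\equiv qr$. The solutions therefore form the space

$$
X=\{(H,r):\ \deg r<n,\ \ r^2\equiv qB \!\!\pmod H,\ \ \gcd(H,B)=1\}. \tag{2.11}
$$

On $X$ we have $\langle\mu,\mathcal M\rangle\equiv3r$, and the superpotential becomes

$$
W_{\rm gt}(H,r)=\oint\frac{WH'+2r}{H}. \tag{2.12}
$$

For $N=0$ we set $H=1$ and $r=0$, so that $W_{\rm gt}=0$.

Near each zero of $H$, let $s(z)=\sqrt{qB(z)}$ be the branch that agrees with $r$ at that zero. Since $r+s$ does not vanish there, $r\equiv s$ mod $H$. This congruence determines $r$ holomorphically for all nearby $H$. The coefficients of $H$ are therefore local coordinates on $X$, even where eigenvalues coincide, and the vacua are exactly the critical points of $W_{\rm gt}$ on $X$.

For distinct eigenvalues,

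$$
W_{\rm gt}=\sum_{i=1}^n\left[W(x_i)\pm\frac{2\sqrt{qB(x_i)}}{H'(x_i)}\right], \tag{2.13}
$$

with independent signs. At $B=1$ the second term is the known sum of gaugino condensates [13].

The cases $N_F<3$ are included by giving constant masses to the extra flavors. Every polynomial $B$ already occurs for $N_F\le3$.

For $N_F>3$, suppose that the vacua are still described by an effective superpotential for $H$. The $U(1)_R$ symmetry makes its dynamical part proportional to $q^{1/2}$. It can then be computed at weak coupling from $SU(2)^n$, whose scales are $\Lambda_i^6=qB(x_i)/H'(x_i)^2$, and this gives (2.13) again. We need this supposition only to interpret our result for $N_F>3$. The proofs below use only the function (2.12).

## 3 The matrix model side

### 3.1 The glueball superpotential

The planar solution is described by

$$
y^2=W'(z)^2+f(z),\qquad R(z)=\frac{W'-y}{2}=\int\frac{\rho(\xi)\,d\xi}{z-\xi},\qquad S_j=\oint_{A_j}R, \tag{3.1}
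$$

with $\deg f\le K-1$. For small $f$ there is one short straight cut near each $a_j$, encircled by $A_j$. The $S_j$ serve as coordinates in place of $f$, and $S_j=0$ precisely when the $j$-th cut closes. On the first sheet, $y\sim W'$ at infinity.

The effective potential of an eigenvalue is

$$
V(z)=W(z)-2\int\rho(\xi)\log(z-\xi)\,d\xi,\qquad V'=y. \tag{3.2}
$$

Its value $V_j$ at an end of the $j$-th cut is the derivative of the planar free energy with respect to $S_j$. In the vacuum (2.5), the glueball superpotential is

$$
W_{\rm DV}=\sum_{j=1}^K\bigl[(n_j+1)V_j-W(a_j)\bigr]+\sum_I\sigma_IV(z_I)+\int\rho(\xi)\log\frac{qB(\xi)}{g^2}\,d\xi. \tag{3.3}
$$

The first sum contains the sphere and $\mathbb{RP}^2$ diagrams. The subtraction of $W(a_j)$ and the factor $g^{-2}$ are those of [6, 8]. The $\log B$ term is the disk contribution [5], and the terms with $\sigma_I$ describe Higgs vacua as in [16].

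The prescription of [8] is to extremize (3.3) with respect to all $K$ glueballs, including those with $n_j=0$. The logarithms are defined only up to $2\pi i$, so the equations of motion are $\exp(\partial W_{\rm DV}/\partial S_j)=1$. One evaluates $W_{\rm DV}$ on the branch where it is stationary.

### 3.2 The vacua

For small cuts, (3.3) has the standard expansion [14]

$$
W_{\rm DV}=W_{\rm cl}+\sum_jh_jS_j\Bigl(1-\log\frac{S_j}{\lambda_j}\Bigr)+W_{\rm pert}(S),\qquad h_j=n_j+1. \tag{3.4}
$$

Here $W_{\rm cl}=\oint WH_{\rm cl}'/H_{\rm cl}$, and $W_{\rm pert}=O(S^2)$ is holomorphic at $S=0$ and independent of $q$. The flavor terms preserve this form, since they integrate $R$ against functions that are holomorphic near the cuts.

To first order,

$$
V_j=W(a_j)+S_j\Bigl[1-\log\frac{S_j}{W''(a_j)}\Bigr]-2\sum_{k\ne j}S_k\log(a_j-a_k).
$$

The low energy scales $\lambda_j=\Lambda_j^3$ are therefore

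$$
\lambda_j^{h_j}=\frac{q\,B(a_j)\,W''(a_j)^{n_j-1}}{H_j(a_j)^2},\qquad H_j(z)=\frac{H_{\rm cl}(z)}{(z-a_j)^{n_j}}. \tag{3.5}
$$

For $K=2$ and $B=1$, these are the matching relations used in [8].

The equations of motion read

$$
S_j=\lambda_j\exp\Bigl(\frac1{h_j}\frac{\partial W_{\rm pert}}{\partial S_j}\Bigr). \tag{3.6}
$$

By the inverse function theorem there is a unique small solution, holomorphic in the $\lambda_j$, for each of the $\prod_jh_j$ choices of roots in (3.5). We call these the *matrix model vacua*.

The on-shell value $W_{\rm low}(\lambda)$ is also holomorphic near $\lambda=0$. It satisfies

$$
W_{\rm low}(0)=W_{\rm cl},\qquad\lambda_j\frac{\partial W_{\rm low}}{\partial\lambda_j}=h_jS_j,\qquad q\frac{dW_{\rm low}}{dq}=S\equiv\sum_jS_j. \tag{3.7}
$$

## 4 Connection between gauge theory and matrix model

### 4.1 The general result

Define

$$
W_{\rm res}(H)=\sum_{k\ge1}(-1)^{k-1}\frac{(2k-2)!}{(k!)^2}\oint\frac{(qB)^k}{(W')^{2k-1}H^{2k}}. \tag{4.1}
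$$

The $k$-th integrand behaves as $z^{K-k(N+2K-L)}$ at infinity. Only the terms with $k\le(K+1)/(N+2K-L)$ contribute, so $W_{\rm res}$ is a polynomial in $q$ and in the moduli. Following [8, 10], we call it the residual instanton superpotential.

Our main result is the following.

> *For sufficiently small $q\neq0$, the matrix model vacua are in one-to-one correspondence with the critical points of $W_{\rm gt}+W_{\rm res}$ on $X$. Corresponding vacua have the same classical limit, and in each of them $W_{\rm DV}=W_{\rm gt}+W_{\rm res}$ exactly.*

The equality extends to larger $q$ by analytic continuation along each branch. Counting powers in (4.1) gives

$$
W_{\rm res}=\begin{cases}0&L\le N+K-2,\\[2pt] qB_L/g&L=N+K-1.\end{cases} \tag{4.2}
$$

For $N\ge2$ and $d\equiv L-N-K+1>0$, $W_{\rm res}$ depends on the moduli. Indeed, for $H=z^{n-1}(z-x)$ its term of order $q$ is a polynomial in $x$ with leading term $(d+1)qB_Lx^d/g$.

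We prove the result by relating both sides to the factorization problem

$$
P(z)^2-4qB(z)=H(z)^2\bigl[W'(z)^2+f(z)\bigr]. \tag{4.3}
$$

The unknowns are polynomials $P=gz^{n+K}+\cdots$, $H=z^n+\cdots$, and $f$ of degree at most $K-1$.

In any solution, $H$ is coprime to both $P$ and $B$. A zero shared with one of them would be shared with the other, and would then be a double zero of $B$.

### 4.2 $F$-flatness as factorization

We first show that *for every $q\ne0$, the critical points of $W_{\rm gt}+W_{\rm res}$ correspond one-to-one to the solutions of (4.3), with the same $H$.*

Introduce the Laurent series at infinity

$$
Y=\sqrt{W'^2+\frac{4qB}{H^2}}
=W'+2\sum_{k\ge1}(-1)^{k-1}\frac{(2k-2)!}{k!\,(k-1)!}\frac{(qB)^k}{(W')^{2k-1}H^{2k}}. \tag{4.4}
$$

It is well defined because $L<N+2K$. Comparing with (4.1), we have

$$
\delta W_{\rm res}=-\oint(Y-W')\frac{\delta H}{H},\qquad q\frac{\partial W_{\rm res}}{\partial q}=\frac12\oint Y. \tag{4.5}
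$$

Since $\delta H/H=O(1/z)$, we may replace $Y$ by $[Y]_+$ in the first formula.

The variation of $\oint WH'/H$ is $-\oint W'\delta H/H$. The remaining term of $W_{\rm gt}$ equals $2\oint_Cs/H$, so its variation is $-2\oint_Cs\,\delta H/H^2$. Finally, $\oint_Cr\,\delta H/H^2=0$, because this rational function is $O(z^{-2})$ and $C$ encloses all its poles. Adding these,

$$
\delta(W_{\rm gt}+W_{\rm res})=-\oint_C\Bigl([Y]_++2\,\frac{s-r}{H}\Bigr)\frac{\delta H}{H}. \tag{4.6}
$$

The expression in parentheses is holomorphic near the zeros of $H$. Define

$$
P=[Y]_+H-2r. \tag{4.7}
$$

By (2.6), the variation vanishes if and only if $P+2s\equiv0$ mod $H^2$. At the zeros of $H$ we have $P-2s=-4s\ne0$. The condition is therefore equivalent to the divisibility of $P^2-4qB$ by $H^2$.

When it holds, the quotient is $W'^2+(P/H)^2-Y^2$. Since $P/H=Y+O(1/z)$, this equals $W'^2+O(z^{K-1})$. We have obtained (4.3).

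Conversely, (4.3) gives $(P/H)^2=Y^2+f$, and hence $[P/H]_+=[Y]_+$. Then (4.7) defines a polynomial $r$ of degree less than $n$, with $r^2\equiv qB$ mod $H$. So $(H,r)$ lies in $X$, and it is critical by the argument just given.

### 4.3 Why the $Sp(0)$ cuts stay open

Next we show that *as $q\to0$, every solution of (4.3) approaches*

$$
H=H_{\rm cl},\qquad P=W'H_{\rm cl},\qquad f=0 \tag{4.8}
$$

*for some classical vacuum (2.5), and that for small $q\neq0$ all $K$ cuts are open.*

Equation (4.3) and its derivative give $P^2\equiv4qB$ and $PP'\equiv2qB'$ mod $H$. Hence $P(2BP'-B'P)\equiv0$ mod $H$. As $P$ and $H$ are coprime,

$$
H\ \text{ divides }\ 2BP'-B'P. \tag{4.9}
$$

This relation does not contain $q$, and it survives limits because $H$ is monic.

Take a sequence of solutions with $q\to0$. Suppose that the largest modulus $\ell$ of a zero of $PH$ tends to infinity. Rescale $z$ by $\ell$, keeping the leading coefficients fixed, and pass to a convergent subsequence. The limits $P_0,H_0$ have a product with a zero on the unit circle.

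In this limit (4.3) says that $(P_0/H_0)^2$ is a polynomial of the form $g^2z^{2K}+O(z^{K-1})$. This forces $P_0=gz^KH_0$. Then (4.9) says that $H_0$ divides $z^{L+K}H_0'$. Differentiation lowers the multiplicity of every zero, so all zeros of $H_0$ are at the origin. The same is then true of $P_0$, which is a contradiction.

The zeros therefore stay bounded, and we can take a convergent subsequence without rescaling. The same reasoning gives $P_0=W'H_0$ and $f\to0$, and shows that $H_0$ divides $BW'H_0'$. So every zero of $H_0$ is one of the $a_j$ or $z_I$.

On the first sheet, define

$$
\psi=\tfrac12(P+Hy),\qquad\tilde\psi=\tfrac12(P-Hy),\qquad\psi\tilde\psi=qB. \tag{4.10}
$$

On fixed small circles around the $a_j$ and $z_I$, $\psi$ converges uniformly to $W'H_0$.

Inside the circle around $z_I$, both $\psi$ and $\tilde\psi$ are holomorphic, and their product has one zero. By Rouché's theorem, $H_0$ has at most a simple zero at $z_I$. This proves (4.8).

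Finally, suppose that the two zeros of $y^2$ near $a_j$ coincide. Then $\psi$ and $\tilde\psi$ are holomorphic inside the circle around $a_j$. By Rouché's theorem, $\psi$ has $n_j+1\ge1$ zeros there. But $\psi\tilde\psi=qB$ has none. So the cut is open.

For $L\le N+K-1$, $W_{\rm res}$ is constant, and (4.3) is the vacuum equation of the gauge theory itself. The factor $W'$ in (4.8) is then the field theory origin of the shift $n_j\to n_j+1$, which string theory attributes to the orientifold.

### 4.4 Glueball equations as factorization

We now show that *for small $q$, the matrix model vacua also correspond one-to-one to the solutions of (4.3), with the same classical labels.* This is the argument of [15, 16], in our normalization.

Fix labels $(n_j,\sigma_I)$ and small nonzero $S_j$. On the first sheet, define

$$
T(z)=\frac{B'}{2B}+\frac1y\Bigl[c(z)+\sum_I\bigl(\sigma_I-\tfrac12\bigr)\frac{y(z_I)}{z-z_I}\Bigr],\qquad\oint_{A_j}T=n_j+1. \tag{4.11}
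$$

The period conditions determine the polynomial $c$, of degree at most $K-1$. Indeed, the matrix $\oint_{A_j}z^k/y$ is close to the invertible matrix $a_j^k/W''(a_j)$.

The residue of $T$ at $z_I$ is $\sigma_I$, and so $T\sim(n+K)/z$ at infinity. There is thus a unique function $\psi$, holomorphic on the cut plane, with $\psi'/\psi=T$ and $\psi\sim gz^{n+K}$. Its only zeros are simple zeros at the $z_I$ with $\sigma_I=1$. It is finite and nonzero at the branch points.

The boundary values on the two sides of a cut obey $T_++T_-=B'/B$. Therefore $\psi_+\psi_-=\kappa_jB$ on the $j$-th cut, for some constant $\kappa_j$. In appendix A we show that

$$
\kappa_j=q\,\exp\Bigl(-\frac{\partial W_{\rm DV}}{\partial S_j}\Bigr). \tag{4.12}
$$

The glueball equations thus say that $\psi_+\psi_-=qB$ on every cut. When this holds, the functions

$$
P=\psi+\frac{qB}{\psi},\qquad H=\frac1y\Bigl(\psi-\frac{qB}{\psi}\Bigr) \tag{4.13}
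$$

have no discontinuities and no poles. At a branch point they grow at most like an inverse square root, so these singularities are removable. Their behavior at infinity makes them polynomials with the required leading terms, and they satisfy (4.3).

Conversely, take a solution of (4.3) with small $q$. By section 4.3, its cuts are small and open. Define $\psi$ by (4.10). Differentiating $P=\psi+qB/\psi$ gives

$$
\frac{\psi'}{\psi}=\frac{B'}{2B}+\frac1y\,\frac{2BP'-B'P}{2BH}.
$$

By (4.9), the last fraction has at most simple poles, all at the $z_I$. It grows at most like $z^{K-1}$. The convergence $\psi\to W'H_{\rm cl}$ on the small circles fixes the periods of $\psi'/\psi$ to be $n_j+1$ and its residues to be $\sigma_I$. Hence $\psi'/\psi=T$.

Since $\psi_+\psi_-=qB$, equation (4.12) shows that we have a matrix model vacuum. The two constructions are inverse to each other.

### 4.5 Equality of the superpotentials

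It remains to compare the values. From (3.1) and (4.3),

$$
y-W'=\frac{f}{y+W'},\qquad\frac PH-Y=\frac{f}{P/H+Y}.
$$

The two right hand sides have the same $1/z$ term, whose coefficient is $-2S$. Using (4.7), we obtain

$$
S=\oint\frac rH+\frac12\oint Y. \tag{4.14}
$$

At fixed $H$, the polynomial $r$ is proportional to $q^{1/2}$. By (2.12) and (4.5), the right hand side of (4.14) is therefore $q\,\partial_q(W_{\rm gt}+W_{\rm res})$. Along a family of critical points this is also the total derivative. By (3.7), the left hand side is $q\,dW_{\rm low}/dq$.

The two on-shell superpotentials thus differ by a constant along each branch. As $q\to0$, equation (4.8) gives $H\to H_{\rm cl}$ and $r\to0$, while $W_{\rm res}\to0$. Both superpotentials tend to $W_{\rm cl}$, so the constant is zero. This completes the proof.

## 5 Examples

### 5.1 The theory without flavors

Here $L=0$, and (4.2) gives $W_{\rm res}=0$ unless $N=0$ and $K=1$. Hence *the $Sp(0)$ prescription reproduces the gauge theory exactly for all $N\ge2$, all $K$, and all breaking patterns.*

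There is no restriction $K+1\le n$, so dependent operators in $W_{\rm tree}$ cause no discrepancy. The traceless theory is obtained on both sides by extremizing over the linear coefficient of $W$, so the agreement carries over.

The cancellations discussed in [8] are the two lowest cases. For $N=0$ we have $W_{\rm DV}=W_{\rm res}$. This vanishes for $K>1$, in accord with [15], and equals $q/g$ for $K=1$, which is the residual instanton of [10]. For $N=2$, equation (2.13) gives $W(a_j)\pm2\sqrt q$ for every $K$.

As a check, take $Sp(4)$ with $W=\frac m2z^2+\frac g3z^3$, and put $\alpha=g^2/m^3$. Choose opposite signs in (2.13) and eliminate $x_1-x_2$. With $t=g(x_1+x_2)/2m$, the result is

$$
W_{\rm gt}=\frac1\alpha\Bigl(t^2+\frac23t^3\Bigr)+3\lambda_1(1+2t)^{1/3}.
$$

Its extremum near $t=0$ is

$$
3\lambda_1-\alpha\lambda_1^2-2\alpha^2\lambda_1^3-\tfrac{187}{27}\alpha^3\lambda_1^4-\cdots,
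$$

which is the matrix model series found in [8].

### 5.2 The original discrepancy for all $N$

Let $W_{\rm trunc}$ be the result of setting the $Sp(0)$ glueballs to zero, as in [4]. By (3.6), it is $W_{\rm low}(\lambda)$ with the corresponding $\lambda_j$ set to zero. By (3.7), $\partial W_{\rm low}/\partial\lambda_j=1+O(\lambda)$ for these $j$.

Take $N\ge2$, no flavors, and the unbroken vacuum at $a_1$. Using (3.5) and our main result,

$$
W_{\rm trunc}-W_{\rm gt}=-\sum_{j\neq1}\frac{q}{W''(a_j)(a_j-a_1)^N}+o(q)
=q\mathop{\rm Res}_{z=a_1}\frac{1}{W'(z)(z-a_1)^N}+o(q). \tag{5.1}
$$

For the cubic model the leading term is $\lambda_1^{h}\alpha^{h-1}$, with $h=N/2+1$. The order of the discrepancy and its unit coefficient, observed at low rank in [4] and attributed to the $Sp(0)$ condensate in [8], therefore hold for every $N$.

### 5.3 Flavors: where the prescription fails

With flavors, the matrix model is exact for $L\le N+K-2$, in both the pseudo-confining and the Higgs vacua. Summing $\prod_j(n_j+1)$ over (2.5) shows that the number of vacua is the coefficient of $t^n$ in $(1+t)^L/(1-t)^{2K}$.

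At $L=N+K-1$ the agreement ends. The simplest case has gauge group $Sp(2)$, two flavors, and

$$
W_{\rm tree}=\tfrac m2x^2+(x-z_1)M_{12}+(x-z_2)M_{34},
$$

where the subscripts on $M$ are now flavor indices. Equation (4.2) gives $W_{\rm DV}-W_{\rm gt}=\Lambda^4/m$.

This difference has a simple interpretation. Eliminating the singlet $x$ produces $-(M_{12}+M_{34})^2/2m$. Eliminating $\Phi$ by the formula valid at arbitrary rank produces instead $-(M_{12}^2+M_{34}^2)/2m$, with the other mesons set to zero. The two agree classically. The quantum constraint $\mathrm{Pf}M=\Lambda^4$ [18] makes the second larger by exactly $\Lambda^4/m$.

The failure also occurs when no dependent operator is present. Take $Sp(6)$ with $N_F=3$, $W=\frac m2z^2$, and a generic quadratic $\mu(z)$. Then $W_{\rm tree}$ is linear in the independent moduli $\mathrm{Tr}\,\Phi^2,M_0,M_1,M_2$. Yet $L=6=N+K-1$, and in every vacuum

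$$
W_{\rm DV}-W_{\rm gt}=\frac{\Lambda^7\,\mathrm{Pf}\,\mu_2}{m}. \tag{5.2}
$$

For $Sp(8)$ with the same $W$ and a generic cubic $\mu(z)$, again only independent moduli appear. Writing $B=B_9z^9+B_8z^8+\cdots$, we find

$$
W_{\rm res}=\frac qm\bigl(B_8+B_9\,\mathrm{Tr}\,\Phi\bigr)-\frac{q^2B_9^2}{2m^3}. \tag{5.3}
$$

This changes the vacuum equations themselves.

Both (5.2) and (5.3) are singular as $m\to0$. By section 2.3, no operator redefinition that is regular in the couplings can produce them. They are counterexamples to the expectation of [8, 9] that the matrix model departs from the gauge theory only through ultraviolet ambiguities of this kind.

## 6 Conclusions

For $Sp(N)$ theory with an antisymmetric tensor, the $Sp(0)$ prescription follows from the confining description of the gauge theory. The eigenvalues of the tensor are the double points in (4.3), and this factorization keeps a cut open at every critical point of $W$. The entire difference between the matrix model and the gauge theory is the polynomial (4.1). It vanishes for $L\le N+K-2$ because its integrands fall off too fast to have a residue.

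We have not treated coincident points among the $a_j$ and $z_I$, where further branches can appear, or the range $L\ge N+2K$. The argument also does not cover $SO(N)$ with a symmetric tensor, for which we have no analogous confining description. Finally, we obtained (4.1) as the difference between two superpotentials. It would be interesting to derive it directly from instantons in the supergroup completion of [10].

## Appendix A: Derivative of the glueball superpotential

Here we prove (4.12). Write

$$
\frac{\partial R}{\partial S_k}=\int\frac{\rho_k(\xi)\,d\xi}{z-\xi},\qquad
T=\sum_I\frac{\sigma_I}{z-z_I}+\int\frac{\nu(\xi)\,d\xi}{z-\xi}.
$$

Both densities are supported on the cuts, with at most inverse square root singularities. Their integrals over the $j$-th cut are $\delta_{jk}$ and $n_j+1$, respectively.

Let $G_k(z)=\int\rho_k(\xi)\log(z-\xi)\,d\xi$. Its derivative $-(\partial f/\partial S_k)/4y$ changes sign across each cut. Hence on the $j$-th cut $G_{k+}+G_{k-}$ is the constant $2G_k(e_j)$, where $e_j$ is an endpoint.

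From (3.2) we have $\partial V/\partial S_k=-2G_k$. The motion of $e_j$ does not contribute to $\partial V_j/\partial S_k$, because $y(e_j)=0$. Therefore

$$
\frac{\partial W_{\rm DV}}{\partial S_k}=-2\sum_j(n_j+1)G_k(e_j)-2\sum_I\sigma_IG_k(z_I)+\int\rho_k\log\frac{qB}{g^2}. \tag{A.1}
$$

On the other hand, for $x$ on the $j$-th cut, the relation $\psi_+\psi_-=\kappa_jB$ reads

$$
\log\kappa_j+\log\frac{B(x)}{g^2}=2\sum_I\sigma_I\log(x-z_I)+\int\nu(\xi)\log\bigl[(x-\xi)^2\bigr]d\xi \pmod{2\pi i}. \tag{A.2}
$$

The kernel is symmetric in $x$ and $\xi$, up to a multiple of $2\pi i$ that is constant on each pair of cuts. Both densities have integer integrals over each cut, so choices of branch change the following only by multiples of $2\pi i$.

Integrate (A.2) against $\rho_k(x)$ over all the cuts, and exchange the order of integration. We get

$$
\log\kappa_k+\int\rho_k\log\frac{B}{g^2}=2\sum_I\sigma_IG_k(z_I)+2\sum_j(n_j+1)G_k(e_j)\pmod{2\pi i}.
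$$

Comparison with (A.1) gives $\partial W_{\rm DV}/\partial S_k=\log(q/\kappa_k)$ modulo $2\pi i$, which is (4.12).

## Appendix B: The $Sp(8)$ confining superpotential

For a traceless tensor, put $O_k=\mathrm{Tr}\,\Phi^k$. Then $H=z^4+p_2z^2+p_3z+p_4$, with

$$
p_2=-\frac{O_2}4,\qquad p_3=-\frac{O_3}6,\qquad p_4=\frac{O_2^2}{32}-\frac{O_4}8.
$$

Let $(ijk)$ be the symmetric trilinear form in $M_i,M_j,M_k$, normalized by $(000)=\mathrm{Pf}M_0$. By (2.2),

$$
\oint\frac{\mathrm{Pf}\,\mathcal M}{H}=\sum_{i,j,k\ge0}(ijk)\oint\frac{H^2}{z^{i+j+k+3}}.
$$

Only $i+j+k\le6$ contributes. We eliminate $M_4,M_5,M_6$ using $M_{k+4}=-p_2M_{k+2}-p_3M_{k+1}-p_4M_k$, and find

$$
\begin{aligned}
\oint\frac{\mathrm{Pf}\,\mathcal M}{H}={}&(222)+6(321)+3(330)+p_2\bigl[3(211)+6(310)\bigr]+p_3\bigl[3(300)-(111)\bigr]\\
&-3p_4\bigl[(110)+(200)\bigr]+3p_2^2(110)+3p_2p_3(100)+(p_3^2-p_2p_4)(000).
\end{aligned}
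$$

Multiplied by $1152$, this is

$$
\begin{aligned}
&1152(222)+6912(321)+3456(330)-864\,O_2(211)-1728\,O_2(310)\\
&+108\,O_2^2(110)-108\,O_2^2(200)+9\,O_2^3(000)+192\,O_3(111)-576\,O_3(300)\\
&+144\,O_2O_3(100)+32\,O_3^2(000)+432\,O_4(110)+432\,O_4(200)-36\,O_2O_4(000).
\end{aligned}
$$

It agrees term by term with the polynomial of [3], in the normalization quoted in [4, 9].
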